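\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\arccot}{\operatorname{arccot}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}

\title[Polyharmonic Operators in All Orders and Dimensions]{Essential Self-Adjointness of Homogeneous Polyharmonic Operators in All Orders and Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $m,n\in\bbN$, $n\geq 2$, we determine the set of $c\in\bbR$ for which
\[
T_{m,n}(c)=\big((-\Delta)^m+c|x|^{-2m}\big)\big|_{C_0^\infty(\bbR^n\backslash\{0\})}
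\]
is essentially self-adjoint in $L^2(\bbR^n;d^nx)$. Gesztesy and Hunziker had settled the cases $m=2$, $m=3$, and $(m,n)=(5,20)$. We prove that the radial part of $T_{m,n}(c)$ always decides the question, and that the set is a closed half-line from which at most one bounded open interval (an ``island'') has been removed. An island occurs if and only if
\[
m\geq 5\ \text{ and }\ 4m\leq n<N_m,\qquad\text{or}\qquad 5\leq m\leq 37\ \text{ and }\ n=4m-1,
\]
where $N_m=(2m^2/\pi)+2+(2\pi/3)+O(m^{-2})$. Each endpoint is either an explicit product or is obtained from one equation for a sum of $m$ angles. For fixed $n$ and large $m$ the set is a half-line starting at $(2m^2/\pi)^{2m}\big(1+O(m^{-3})\big)$. For $n=3$ this proves a conjecture of Gesztesy and Hunziker.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Powers of the Laplacian, with or without a potential, are studied in connection with boundary regularity \cite{MM}, eigenvalue estimates \cite{NR}, critical dimensions of nonlinear problems \cite{Ro}, and semigroups and Riesz transforms \cite{GM}. The potential $c|x|^{-2m}$ is distinguished by scaling in the same way as $(-\Delta)^m$. Whether a boundary condition at the origin is needed to define the associated dynamics therefore depends on the value of $c$.

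Recall that a densely defined symmetric operator is \emph{essentially self-adjoint} if its closure is self-adjoint, that is, if both of its deficiency indices vanish. This paper determines when this happens for
\begin{equation}
T_{m,n}(c)=\big((-\Delta)^m+c|x|^{-2m}\big)\big|_{C_0^\infty(\bbR^n\backslash\{0\})},\quad m,n\in\bbN,\ n\geq2,\ c\in\bbR,
\end{equation}
in $L^2(\bbR^n;d^nx)$. To state the answer, put $b_k=2k-1$ and, for $z=\nu+it$ with $\nu\geq0$,
\begin{equation}\label{RPhi}
R(z)=\prod_{k=1}^m\big|z^2-b_k^2\big|,\qquad
\Phi(z)=\sum_{k=1}^m\omega_k(z),\qquad
\omega_k(z)=\arccot\frac{|z|^2-b_k^2}{2b_kt}\in(0,\pi),
\end{equation}
where $\Phi$ and $\omega_k$ are defined for $t>0$. Thus $\omega_k(z)$ is the angle under which the segment $[-b_k,b_k]$ is seen from $z$. We also set
\begin{equation}\label{nm}
\alpha_{m,n}=-4^{-m}\prod_{j=-m}^{m-1}(n+4j),\qquad
n_m=\begin{cases}4m-2&\text{for }1\leq m\leq3,\\ 4m-1&\text{for }4\leq m\leq37,\\ 4m&\text{for }m\geq38,\end{cases}
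\end{equation}
and, for $m\geq5$,
\begin{equation}\label{Nm}
N_m=2+2\sup\{\nu\geq0\mid\Phi(\nu+it)>\pi\text{ for some }t>0\}.
\end{equation}
Our principal result is that
\begin{equation}\label{main}
\begin{split}
&T_{m,n}(c)\text{ is essentially self-adjoint if and only if}\\
&\quad c\in\begin{cases}
[\gamma_{m,n},\infty)&\text{for }2\leq n<n_m,\\
[\alpha_{m,n},\beta_{m,n}]\cup[\gamma_{m,n},\infty)&\text{for }m\geq5,\ n_m\leq n<N_m,\\
[\alpha_{m,n},\infty)&\text{in all other cases.}
\end{cases}
\end{split}
\end{equation}
Here, with $\nu=(n-2)/2$, the equation $\Phi(\nu+it)=\pi$ has exactly one solution $t_+>0$ in the first case and exactly two solutions $0<t_-<t_+$ in the second, and
\begin{equation}\label{bg}
\beta_{m,n}=R(\nu+it_-),\qquad\gamma_{m,n}=R(\nu+it_+).
\end{equation}
We further prove that $N_m>4m$ and $|N_m-(2m^2/\pi)-4|<1$ for all $m\geq5$, and that, as $m\to\infty$ with $n$ fixed,
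\begin{equation}\label{asy}
N_m=\frac{2m^2}{\pi}+2+\frac{2\pi}{3}+O(m^{-2}),\qquad
\gamma_{m,n}=\bigg(\frac{2m^2}{\pi}\bigg)^{2m}\big(1+O(m^{-3})\big).
\end{equation}

For $m=1$, \eqref{main} is the classical condition $c\geq-n(n-4)/4$, see \cite{KSWW}, \cite{Si}. The work closest to ours is that of Gesztesy and Hunziker \cite{GH}. They obtained the sharp conditions for $m=2$ and $m=3$, and discovered that for $(m,n)=(5,20)$ there is an ``island'' $(\beta,\gamma)$ of values of $c$ for which essential self-adjointness fails. They left general $(m,n)$ open. For $n=3$ they conjectured \cite[Conjecture~4.5]{GH} that the threshold of the radial part is the threshold of the full operator, and that it is asymptotic to $(2m^2/\pi)^{2m}$. Both assertions follow from our results. The existence of the radial threshold for $n=3$ and all $m$ is due to Gesztesy, Hunziker, and Teschl \cite{GHT}, who also gave a heuristic argument for its asymptotics. They showed that it is not expressible by radicals for $m=6,7$, so a formula in radicals cannot replace \eqref{bg}.

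The corresponding question for nonnegativity is of a different nature. The quadratic form of $T_{m,n}(c)$ increases with $c$, so the answer is always a half-line. Its endpoint is given by the sharp Hardy--Rellich constants of \cite{Ya}. No such monotonicity is available for \eqref{main}.

From \cite{GH} and \cite{GHT} we take the separation of variables and the reduction to a count of indicial roots. Those papers then work with Hurwitz determinants, whose size grows with $m$. We use instead the modulus $R$ and the argument $\Phi$ of the indicial polynomial on the critical line, which can be controlled for all $m$ at once.

Section \ref{s2} treats a single angular momentum channel. In Section \ref{s3} we show that the channels are nested, prove \eqref{main} as Theorem \ref{t:main}, and identify the domain of the closure of $T_{m,n}(c)$. Section \ref{s4} contains the estimates for $N_m$ and $\gamma_{m,n}$. Appendix \ref{sA} collects the few explicit computations that are needed.

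We write $\bbN_0=\bbN\cup\{0\}$ and $b=b_m=2m-1$, and usually suppress the dependence on $m$.

\section{A Family of Even-Order Euler-Type Differential Operators on the Half-Line}\label{s2}

For $\nu\geq0$ and $c\in\bbR$ consider
\begin{equation}
\tau_\nu(c)=\bigg[-\frac{d^2}{dr^2}+\frac{\nu^2-(1/4)}{r^2}\bigg]^m+\frac{c}{r^{2m}},\quad r\in(0,\infty).
\end{equation}
One has
\begin{equation}\label{ind}
\tau_\nu(c)\,r^{y-(1/2)}=[p_\nu(y)+c]\,r^{y-(1/2)-2m},\qquad p_\nu(y)=\prod_{k=1}^m\big[\nu^2-(y-b_k)^2\big].
\end{equation}
Counting zeros with multiplicity, define
\begin{equation}
d(\nu,c)=\#\{y\mid p_\nu(y)+c=0,\ \Re y>0\}-m,\qquad E_\nu=\{c\in\bbR\mid d(\nu,c)=0\}.
\end{equation}
By \cite[eq.~(4.6)]{GH}, for $2\nu\in\bbN_0$,
\begin{equation}\label{crit}
\tau_\nu(c)\big|_{C_0^\infty((0,\infty))}\text{ is essentially self-adjoint in }L^2((0,\infty);dr)\text{ if and only if }c\in E_\nu.
\end{equation}
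(More precisely, the argument of \cite[Sects.~2, 3]{GHT} shows that both deficiency indices equal $d(\nu,c)$. Only \eqref{crit} will be used.)

The functions \eqref{RPhi} enter through the identity
\begin{equation}\label{polar}
p_\nu(it)=\prod_{k=1}^m(z-b_k)(\overline z+b_k)=R(z)e^{i\Phi(z)},\quad z=\nu+it,\ t>0.
\end{equation}
We abbreviate
\begin{equation}
\alpha(\nu)=-p_\nu(0),\qquad\kappa(\nu)=\#\{k\mid b_k>\nu\},\qquad\sigma(\nu)=\frac{p_\nu'(0)}{p_\nu(0)}=\sum_{k=1}^m\frac{2b_k}{\nu^2-b_k^2},
\end{equation}
the last for $\alpha(\nu)\neq0$ only. Note that $\alpha((n-2)/2)=\alpha_{m,n}$.

The following facts are immediate from \eqref{RPhi}. The function $t\mapsto R(\nu+it)$ increases strictly from $|\alpha(\nu)|$ to $\infty$ on $[0,\infty)$. The function $\Phi(\nu+it)$ is strictly decreasing in $\nu\geq0$ and tends to $0$ as $t\to\infty$. As $t\downarrow0$,
\begin{equation}\label{small}
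\Phi(\nu+it)=\begin{cases}\pi\kappa(\nu)+\sigma(\nu)t+O(t^3)&\text{if }\alpha(\nu)\neq0,\\ \pi\kappa(\nu)+(\pi/2)+O(t)&\text{if }\alpha(\nu)=0.\end{cases}
\end{equation}

We first compute $d(\nu,c)$. The tool is the argument principle on a vertical line, which also underlies the Routh--Hurwitz theory \cite[Ch.~XV]{Ga}.

\begin{lemma}\label{l:count}
Let $\nu\geq0$, $c\in\bbR$, and $d=d(\nu,c)$.

$(i)$ If $|c|>|\alpha(\nu)|$, let $t_c>0$ be given by $R(\nu+it_c)=|c|$. Then $d$ is the unique integer with
\begin{equation}\label{count}
(-1)^dc>0\quad\text{and}\quad(d-1)\pi<\Phi(\nu+it_c)\leq(d+1)\pi.
\end{equation}

$(ii)$ If $|c|\leq|\alpha(\nu)|$, then $d=\kappa(\nu)$, with one exception: if $c=\alpha(\nu)\neq0$ and $\sigma(\nu)\leq0$, then $d=\kappa(\nu)-1$.
\end{lemma}

\begin{proof}
$(i)$ For $y=\varepsilon+it$ with $\varepsilon<1$ and $t>0$, every factor of $p_\nu(y)$ in \eqref{ind} lies in the upper half-plane. Write $p_\nu=e^{U+iV}$, where $V$ is the sum of the arguments of these factors, taken in $(0,\pi)$. Then $V\to0$ as $t\to\infty$, and $U_t>0$ because $p_\nu$ has only real zeros.

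For small $\varepsilon\geq0$ we have $|p_\nu(\varepsilon)|<|c|$, so there is a unique $t(\varepsilon)>0$ with $|p_\nu(\varepsilon+it(\varepsilon))|=|c|$. Put $v(\varepsilon)=V(\varepsilon+it(\varepsilon))$. Then $v(0)=\Phi(\nu+it_c)$, and the Cauchy--Riemann equations give
\[
v'(\varepsilon)=-\big(U_\varepsilon^2+U_t^2\big)\big/U_t<0.
\]

Take $\varepsilon>0$ so small that, in addition, $q=p_\nu+c$ has no zeros in $0<\Re y\leq\varepsilon$. Then $q$ has $m+d$ zeros to the right of the line $\Re y=\varepsilon$ and $m-d$ zeros to its left. Let $\vartheta(t)$, $t\geq0$, be the continuous argument of $q(\varepsilon+it)$ with $\vartheta(\infty)=0$. Since $q$ has real coefficients, the argument principle gives $\vartheta(0)=\pi d$. As $q(\varepsilon)$ has the sign of $c$, it follows that $(-1)^dc>0$.

On the line we have $\Re(q/c)>0$ for $0\leq t\leq t(\varepsilon)$, and $\Re(q/p_\nu)>0$ for $t\geq t(\varepsilon)$. Hence $\vartheta(t(\varepsilon))$ differs by less than $\pi/2$ from both $\pi d$ and $v(\varepsilon)$, so that $|v(\varepsilon)-\pi d|<\pi$. Since $v(\varepsilon)$ increases strictly to $v(0)$ as $\varepsilon\downarrow0$, \eqref{count} follows.

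$(ii)$ The zeros of $p_\nu$ are $b_k\pm\nu$, so $d(\nu,0)=\kappa(\nu)$. This settles the case $\alpha(\nu)=0$. Let $\alpha=\alpha(\nu)\neq0$. For $c\in[-|\alpha|,|\alpha|]\backslash\{\alpha\}$ the polynomial $p_\nu+c$ has no zeros on the imaginary axis, so $d=\kappa(\nu)$ by continuity. For $c=\alpha$ its only zero on that axis is $y=0$. Because $p_\nu$ has only real zeros,
\[
\ln\big(p_\nu(y)/p_\nu(0)\big)=\sigma(\nu)y-Cy^2+O(y^3)\quad\text{with }C>0.
\]
Replace $c=\alpha$ by $(1-\delta)\alpha$ with small $\delta>0$. The zero at the origin moves to the left if $\sigma(\nu)>0$ and to the right if $\sigma(\nu)<0$. If $\sigma(\nu)=0$, it splits into one positive and one negative zero. Comparison with $d(\nu,(1-\delta)\alpha)=\kappa(\nu)$ proves the claim.
\end{proof}

In particular,
\begin{equation}\label{large}
\text{if }|c|>|\alpha(\nu)|,\text{ then }c\in E_\nu\text{ if and only if }c>0\text{ and }\Phi(\nu+it_c)\leq\pi.
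\end{equation}
We are thus led to the bounded open set
\begin{equation}
J_\nu=\{t>0\mid\Phi(\nu+it)>\pi\}.
\end{equation}
The next proof is an instance of the variation diminishing property of the Cauchy kernel (cf.\ \cite{Ka}).

\begin{lemma}\label{l:three}
Let $\nu\geq0$ and $0<t_1<t_2<t_3$. If $\Phi(\nu+it_1)\geq\pi$ and $\Phi(\nu+it_3)\geq\pi$, then $\Phi(\nu+it_2)>\pi$. Consequently, $J_\nu$ is either empty or an interval $(t_-,t_+)$. In the latter case the positive endpoints of $J_\nu$ are the only solutions of $\Phi(\nu+it)=\pi$.
\end{lemma}

\begin{proof}
Since $\omega_k(\nu+it)=\int_{-b_k}^{b_k}t\,[t^2+(x-\nu)^2]^{-1}dx$, we have
\[
h(t):=\frac{\Phi(\nu+it)-\pi}{t}=\int_0^\infty\frac{M(u)-2}{t^2+u^2}\,du,\qquad M(u)=\kappa(\nu+u)+\kappa(|\nu-u|).
\]
Suppose $M(u)\leq1$. If $u\geq\nu$, then $M\leq1$ on $[u,\infty)$, since $\kappa$ is nonincreasing. If $u<\nu$, then $M\leq2\kappa(\nu-u)\leq2$ on $[0,u]$. So $u$ cannot lie between two points at which $M>2$. Let $u_1$ and $u_2$ be the infimum and supremum of the bounded set $\{M>2\}$, with $u_1=u_2=0$ if this set is empty. Then $M\geq2$ on $(u_1,u_2)$ and $M\leq2$ outside $[u_1,u_2]$.

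In the partial fraction expansion
\[
\frac{(u^2-u_1^2)(u_2^2-u^2)}{\prod_{j=1}^3(u^2+t_j^2)}=\sum_{j=1}^3\frac{A_j}{u^2+t_j^2},\qquad A_j=-\frac{(t_j^2+u_1^2)(t_j^2+u_2^2)}{\prod_{l\neq j}(t_l^2-t_j^2)},
\]
one has $A_1,A_3<0<A_2$. The product of the left-hand side with $M(u)-2$ is nonnegative, and it is positive for large $u$. Integrating gives $A_2h(t_2)>|A_1|h(t_1)+|A_3|h(t_3)\geq0$.
\end{proof}

The next two lemmas explain the numbers $n_m$ and the restriction $m\geq5$ in \eqref{main}.

\begin{lemma}\label{l:small}
Let $n\in\bbN$, $n\geq2$, $\nu=(n-2)/2$, and $|c|\leq|\alpha(\nu)|$.

$(i)$ If $n<n_m$, then $c\notin E_\nu$, and $\Phi(\nu+it)>\pi$ for small $t>0$.

$(ii)$ If $n\geq n_m$, then $c\in E_\nu$ if and only if $c\geq\alpha(\nu)$, and $\Phi(\nu+it)<\pi$ for small $t>0$.
\end{lemma}

\begin{proof}
We use Lemma \ref{l:count}\,$(ii)$ and \eqref{small}. If $n\leq4m-4$, that is, $\nu\leq b-2$, then either $\kappa(\nu)\geq2$, or $\kappa(\nu)=1$ and $\alpha(\nu)=0$. This gives the conclusion of $(i)$. If $n\geq4m$, that is, $\nu\geq b$, then $\kappa(\nu)=0$ and $\alpha(\nu)\leq0$, with $\sigma(\nu)>0$ when $\alpha(\nu)\neq0$. This gives the conclusion of $(ii)$.

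For $n=4m-3$, $4m-2$, $4m-1$ we have $\nu=b-x$ with $x=3/2$, $1$, $1/2$, respectively. Here $\kappa(\nu)=1$ and $\alpha(\nu)>0$. The conclusion of $(i)$ holds if $\sigma(\nu)>0$, and that of $(ii)$ holds if $\sigma(\nu)<0$. Now
\begin{equation}\label{sm}
\sigma(b-x)=s_m(x):=\sum_{j=0}^{m-1}\bigg[\frac1{2j-x}-\frac1{2m+2j-x}\bigg],\quad 0<x<2.
\end{equation}
This is strictly increasing in $m$, because each term increases with $m$ and the terms with $j\geq1$ are positive. Finally,
\[
s_2(3/2)=\tfrac85-\tfrac89>0,\qquad s_3(1)=-\tfrac{38}{315}<0,\qquad s_4(1)=\tfrac2{35}+\tfrac29+\tfrac{10}{11}-\tfrac{14}{13}>0,
\]
and $s_{37}(1/2)<0<s_{38}(1/2)$ by \eqref{A:37}. Thus $\sigma(\nu)>0$ for $n<n_m$, and $\sigma(\nu)<0$ for $n\geq n_m$.
\end{proof}

We shall twice use that three acute angles with tangents $x_1,x_2,x_3$ have sum greater than $\pi/2$ if
\begin{equation}\label{tan}
x_1x_2+x_2x_3+x_3x_1>1,
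\end{equation}
since the cosine of their sum is then negative.

\begin{lemma}\label{l:isl}
Let $n\in\bbN$, $n\geq2$, and $\nu=(n-2)/2$.

$(i)$ If $m\leq4$ and $n\geq n_m$, then $\Phi(\nu+it)<\pi$ for all $t>0$.

$(ii)$ If $m\geq5$, then $4m<N_m<\infty$, and $J_\nu\neq\emptyset$ if and only if $n<N_m$. If $n>N_m$, then $\Phi(\nu+it)<\pi$ for all $t>0$.
\end{lemma}

\begin{proof}
For fixed $\zeta$ with $\Im\zeta>0$, the quantity
\begin{equation}\label{monm}
\Phi(b+\zeta)=\sum_{j=0}^{m-1}\big[\arg(\zeta+2j)-\arg(\zeta+2m+2j)\big]
\end{equation}
increases with $m$, since each term is positive and increases with $m$.

$(i)$ By \eqref{monm} and the monotonicity of $\Phi$ in $\nu$, it suffices to treat $(m,\nu)=(3,4)$ and $(m,\nu)=(4,13/2)$. In both cases $\Phi(\nu+it)<\pi$ for small $t$ by Lemma \ref{l:small}, and $\Im p_\nu(it)>0$ for all $t>0$ by \eqref{A:pos}. By \eqref{polar}, $\Phi$ never reaches $\pi$.

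$(ii)$ For $m=5$ and $z=9+6i$, the tangents of $\omega_1,\dots,\omega_5$ are $\frac3{29},\frac13,\frac{15}{23},\frac{21}{17},3$. Thus $\omega_2+\omega_5=\pi/2$. For the other three angles the left-hand side of \eqref{tan} equals $11349/11339>1$. So $\Phi(9+6i)>\pi$, and \eqref{monm} gives $J_b\neq\emptyset$ for every $m\geq5$.

On the other hand, the arithmetic-geometric mean inequality in \eqref{RPhi} gives
\begin{equation}\label{arcsin}
\omega_k(\nu+it)\leq\arcsin(b_k/\nu),\quad\nu\geq b,\ t>0,
\end{equation}
so $J_\nu=\emptyset$ for large $\nu$. Since $\Phi$ is continuous and strictly decreasing in $\nu$, the set of real $\nu\geq0$ with $J_\nu\neq\emptyset$ is an interval $[0,\nu_m)$ with $b<\nu_m<\infty$, and $\Phi(\nu+it)<\pi$ for $\nu>\nu_m$. By definition, $N_m=2\nu_m+2$.
\end{proof}

\begin{theorem}\label{t:sector}
Let $m,n\in\bbN$, $n\geq2$, and $\nu=(n-2)/2$. Then $E_\nu$ is the set on the right-hand side of \eqref{main}, with $\beta_{m,n}$ and $\gamma_{m,n}$ as in \eqref{bg}.

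Moreover, unless $m\geq5$ and $n=N_m$, a number $c\in E_\nu$ is a boundary point of $E_\nu$ if and only if $p_\nu+c$ has a zero on the imaginary axis.
\end{theorem}

\begin{proof}
By Lemmas \ref{l:three}--\ref{l:isl}, we have $J_\nu=(0,t_+)$ in the first case of \eqref{main}, $J_\nu=(t_-,t_+)$ with $t_->0$ in the second, and $J_\nu=\emptyset$ in the third. The description of $E_\nu$ now follows from \eqref{large} and Lemma \ref{l:small}.

Let $c\in E_\nu$. By \eqref{polar} and \eqref{large}, $p_\nu+c$ has a zero on the imaginary axis if and only if $c=\alpha(\nu)$, or $c=R(\nu+it)$ for some $t>0$ with $\Phi(\nu+it)=\pi$. Outside the excluded case, Lemmas \ref{l:three} and \ref{l:isl} show that these are exactly the boundary points.
\end{proof}

\section{The Strongly Singular Polyharmonic Operator $T_{m,n}(c)$, $n\geq2$}\label{s3}

Expansion in spherical harmonics \cite[Proposition~4.1]{GH}, together with \eqref{crit}, shows that
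\begin{equation}\label{sep}
T_{m,n}(c)\text{ is essentially self-adjoint if and only if }c\in\bigcap_{\ell\in\bbN_0}E_{\nu+\ell},\quad\nu=(n-2)/2.
\end{equation}
We will prove that $E_\nu\subseteq E_{\nu+1}$. By \eqref{large}, this amounts to comparing values of $\Phi$ on a level set of $R$.

\begin{lemma}\label{l:level}
Let $c>0$ and let $I\subset[0,\infty)$ be an interval on which $R(x)<c$. For $x\in I$ define $z(x)=x+it(x)$, $t(x)>0$, by $R(z(x))=c$. Then $|z(x)|$ is increasing on $I$, and $\Phi(z(x))$ is strictly decreasing on the part of $I$ where $|z(x)|\geq b$.
\end{lemma}

\begin{proof}
Put $P(z)=\sum_k(z-b_k)^{-1}$ and $Q(z)=\sum_k(z+b_k)^{-1}$. Then $\ln R$ is the real part of a primitive of $P+Q$, and $\Phi$ is the imaginary part of a primitive of $P-Q$. Since $\Im(P+Q)<0$, the curve $z(\,\cdot\,)$ is smooth, and $z'=-i\lambda\,\overline{(P+Q)}$ with $\lambda=-1/\Im(P+Q)>0$. Hence
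\begin{equation}\label{flow}
\frac{d}{dx}|z|^2=-2\lambda\Im(zP+zQ),\qquad\frac{d}{dx}\Phi(z)=-\lambda\big(|P|^2-|Q|^2\big).
\end{equation}
For $z=x+it$ with $x,t>0$ we have $|z-b_k|<|z+b_k|$ and
\[
\frac{z}{z\mp b_k}=\frac12+\frac{|z|^2-b_k^2\mp2ib_kt}{2|z\mp b_k|^2}.
\]
Summing over $k$ gives $-\Im(zP)>\Im(zQ)>0$. If $|z|\geq b$, it also gives $\Re(zP)\geq\Re(zQ)>0$, and hence $|P|>|Q|$. Both assertions now follow from \eqref{flow}.
\end{proof}

\begin{lemma}\label{l:disc}
Let $m\geq4$ and $z=\nu+it$, where $2\nu\in\bbN_0$, $\nu\leq b-1$, $t>0$, and $|z|\leq b$. Then $\Phi(z)>\pi$.
\end{lemma}

\begin{proof}
Since $2\nu+2<n_m$, we have $J_\nu=(0,t_+)$, so it suffices to consider $|z|=b$. Then $\omega_m=\pi/2$ and $t^2\geq2b-1\geq13$, whence $t>3.6$. As $b\geq7$,
\[
\tan\omega_{m-j}=\frac{t}{2j}\cdot\frac{b-2j}{b-j}>\frac{3.6}{2j}\cdot\frac{7-2j}{7-j},\quad j=1,2,3.
\]
These lower bounds are $1.5$, $0.54$, and $0.15$. They satisfy \eqref{tan}, with left-hand side $1.116$.
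\end{proof}

\begin{proposition}\label{p:nest}
Let $m\in\bbN$, $2\nu\in\bbN_0$, and $c\in E_\nu$. Then $c\in E_{\nu+1}$, and $p_{\nu+1}+c$ has no zeros on the imaginary axis.
\end{proposition}

\begin{proof}
For $m\leq3$, Theorem \ref{t:sector} shows that $E_\nu$ is a half-line $[e(\nu),\infty)$, and $e(\nu+1)<e(\nu)$ by \eqref{A:mon}. Thus $c$ is an interior point of $E_{\nu+1}$, and Theorem \ref{t:sector} gives the claim.

Let $m\geq4$ and $\mu=\nu+1$. By Lemma \ref{l:count} and \eqref{polar}, it suffices to establish one of the following:
\begin{itemize}
\item[(A)] $\mu\geq b$ and $\alpha(\mu)<c\leq R(\mu)$;
\item[(B)] $c=R(\mu+it)$ for some $t>0$ with $\Phi(\mu+it)<\pi$.
\end{itemize}
On $[b,\infty)$ the function $R=-\alpha$ is strictly increasing. So (A) holds if $\nu\geq b$ and $|c|\leq R(\nu)$. Otherwise, by \eqref{large} and Lemma \ref{l:small}, we have $c=R(z_0)>0$ with $z_0=\nu+it_0$, where
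\[
\text{either}\quad t_0>0\ \text{ and }\ \Phi(z_0)\leq\pi,\qquad\text{or}\quad t_0=0\ \text{ and }\ \nu=b-(1/2).
\]

Suppose first that $|z_0|\geq b$, so that $t_0>0$. Let $[\nu,x_1)$ be the maximal interval starting at $\nu$ on which $R(x)<c$. By Lemma \ref{l:level}, on this interval $|z(x)|\geq b$ and $\Phi(z(x))$ is strictly decreasing. If $\mu<x_1$, then (B) holds. If $\mu\geq x_1$, note that $R(x_1)=c$ forces $t(x)\to0$ as $x\uparrow x_1$, and so $x_1\geq b$. Therefore $c=R(x_1)\leq R(\mu)$, and (A) holds.

Now suppose that $|z_0|<b$. Lemma \ref{l:disc} forces $\nu=b-(1/2)$. Hence $\mu=b+(1/2)$ and $t_0^2<b-(1/4)$. Each of the points $\pm b_k$ is at least as far from $\mu$ as from $\nu$, and all but one are strictly farther, so $R(\mu+it_0)>c$. Thus either (A) holds, or $c=R(\mu+it_1)$ with $0<t_1<t_0$. By \eqref{RPhi}, $\omega_k(\mu+it)$ increases with $t$ as long as $t^2\leq\mu^2-b_k^2$, and $\mu^2-b_k^2\geq b+(1/4)>t_0^2$. Consequently,
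\[
\Phi(\mu+it_1)<\Phi(\mu+it_0)<\Phi(\nu+it_0)\leq\pi,
\]
which is (B).
\end{proof}

\begin{theorem}\label{t:main}
Let $m,n\in\bbN$, $n\geq2$, and $c\in\bbR$. Then $T_{m,n}(c)$ is essentially self-adjoint in $L^2(\bbR^n;d^nx)$ if and only if its radial part $\tau_{(n-2)/2}(c)|_{C_0^\infty((0,\infty))}$ is essentially self-adjoint in $L^2((0,\infty);dr)$. This is the case if and only if
\[
c\in\begin{cases}
[\gamma_{m,n},\infty)&\text{for }2\leq n<n_m,\\
[\alpha_{m,n},\beta_{m,n}]\cup[\gamma_{m,n},\infty)&\text{for }m\geq5,\ n_m\leq n<N_m,\\
[\alpha_{m,n},\infty)&\text{in all other cases,}
\end{cases}
\]
with the constants defined in \eqref{nm}, \eqref{Nm}, and \eqref{bg}. In the second case, $\alpha_{m,n}<\beta_{m,n}<\gamma_{m,n}$.
\end{theorem}

\begin{proof}
By Proposition \ref{p:nest}, the intersection in \eqref{sep} equals $E_{(n-2)/2}$. Now apply Theorem \ref{t:sector} and the strict monotonicity of $R(\nu+it)$ in $t$.
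\end{proof}

\begin{remark}
$(i)$ There are no islands for $m\leq4$, and there is one for $n=4m$ whenever $m\geq5$. For $m=5$ they occur exactly for $n=19$ and $n=20$, see \eqref{N5}.

$(ii)$ The step size in Proposition \ref{p:nest} matters. For $m=3$ the threshold is $945$ for $n=10$ and $65835/64>945$ for $n=11$.

$(iii)$ For $n=1$ the operator is unitarily equivalent to the direct sum of two copies of $\tau_{1/2}(c)|_{C_0^\infty((0,\infty))}$. The condition on $c$ is therefore the same as for $n=3$.
\hfill$\diamond$
\end{remark}

The second assertion of Proposition \ref{p:nest} also identifies the operator domain. We use the Mellin transform as in \cite{Ya}.

\begin{theorem}\label{t:dom}
Suppose $T=T_{m,n}(c)$ is essentially self-adjoint, and let $\nu=(n-2)/2$. Then
\begin{equation}\label{dom}
\dom\big(\overline T\big)=H^{2m}(\bbR^n)\cap\dom\big(|\cdot|^{-2m}\big)
\end{equation}
if and only if $p_\nu+c$ has no zeros on the imaginary axis. Unless $m\geq5$ and $n=N_m$, this means that $c$ is an interior point of the set in \eqref{main}.
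\end{theorem}

\begin{proof}
Expand in spherical harmonics and apply Plancherel's theorem for the Mellin transform. By \eqref{ind} and the symmetry $p_\nu(2m-y)=p_\nu(y)$, the best constant in
\begin{equation}\label{rel}
\|Tu\|\geq\delta\,\big\||\cdot|^{-2m}u\big\|,\quad u\in C_0^\infty(\bbR^n\backslash\{0\}),
\end{equation}
is $\delta=\inf\{|p_{\nu+\ell}(it)+c|\mid\ell\in\bbN_0,\ t\in\bbR\}$. The infimum is attained, since $R(z)\to\infty$ as $|z|\to\infty$. By Proposition \ref{p:nest}, the terms with $\ell\geq1$ are positive. Hence $\delta>0$ if and only if $p_\nu+c$ has no zeros on the imaginary axis.

If $\delta>0$, then $\|Tu\|$ controls both $\||\cdot|^{-2m}u\|$ and $\|(-\Delta)^mu\|$, which gives the inclusion $\subseteq$ in \eqref{dom}. The reverse inclusion holds because the right-hand side of \eqref{dom} is contained in $\dom(T^*)=\dom(\overline T)$.

Conversely, \eqref{dom} and the closed graph theorem give $\||\cdot|^{-2m}u\|\leq C(\|Tu\|+\|u\|)$. Replacing $u$ by $u(\lambda\,\cdot\,)$ and letting $\lambda\to\infty$ yields \eqref{rel} with $\delta=1/C$. The last assertion follows from Theorem \ref{t:sector}.
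\end{proof}

\begin{remark}
For $m=2$ and $2\leq n\leq8$, Okazawa, Tamura, and Yokota \cite{OTY} proved self-adjointness on the domain \eqref{dom} for $c>112-3(n-2)^2$ (see \cite[Remark~3.3]{GH}). Theorem \ref{t:dom} extends this to all $c>48-3(n-2)^2$ if $n\leq5$, and to all $c>\alpha_{2,n}$ if $6\leq n\leq8$. At these thresholds \eqref{dom} fails.
\hfill$\diamond$
\end{remark}

\section{On the Constants $N_m$ and $\gamma_{m,n}$ for Large $m$}\label{s4}

We will use the sums
\begin{equation}\label{sums}
\sum_{k=1}^mb_k=m^2,\qquad\sum_{k=1}^mb_k^2=\frac{m(4m^2-1)}3,\qquad\sum_{k=1}^mb_k^3=m^2(2m^2-1).
\end{equation}

\begin{theorem}\label{t:N}
For all $m\geq5$ one has $(2m^2/\pi)+3<N_m<(2m^2/\pi)+5$. Moreover,
\[
N_m=\frac{2m^2}\pi+2+\frac{2\pi}3+O(m^{-2})\quad\text{as }m\to\infty.
\]
\end{theorem}

\begin{proof}
Put $a=m^2/\pi$, and recall from the proof of Lemma \ref{l:isl} that $N_m=2\nu_m+2$, where $J_\nu\neq\emptyset$ precisely for $\nu<\nu_m$. The first assertion says that $a+(1/2)<\nu_m<a+(3/2)$. For $\nu\geq b$ let
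\[
S_-(\nu)=\Phi(\nu+i\nu),\qquad S_+(\nu)=\sum_{k=1}^m\arcsin(b_k/\nu).
\]
If $S_-(\nu)>\pi$, then $\nu<\nu_m$. If $\nu>b$ and $S_+(\nu)<\pi$, then $\nu>\nu_m$, by \eqref{arcsin} and the continuity of $S_+$. For $m=5$ one has $S_+(9.45)<3.09$. Together with Lemma \ref{l:isl} this gives
\begin{equation}\label{N5}
20<N_5<20.9,
\end{equation}
which proves the first assertion for $m=5$.

Let $m\geq6$. With $x=b_k/\nu\leq1$,
\begin{equation}\label{diag}
\omega_k(\nu+i\nu)=\arctan\frac{2x}{2-x^2}=\int_0^x\frac{1+(u^2/2)}{1+(u^4/4)}\,du\geq x+\frac{x^3}6-\frac{x^5}{14}\geq x+\frac{2x^3}{21}.
\end{equation}
For $\nu=a+(1/2)>b$ we have $(a/\nu)^2>0.918$, and so by \eqref{sums},
\[
\frac\nu\pi S_-(\nu)\geq a+\frac{4\pi}{21}\Big(1-\frac1{2m^2}\Big)\Big(\frac a\nu\Big)^2>a+0.54>\nu.
\]
This is the lower bound.

Next let $\nu=a+(3/2)$. Then $\nu>2m\geq12$, so $X=2m/\nu<1$. Since $\arcsin$ is convex on $[0,1]$,
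\[
S_+(\nu)\leq\frac\nu2\int_0^X\arcsin u\,du\leq\frac{m^2}\nu\Big(1+\frac{X^2}{12}+0.06X^4\Big).
\]
The second inequality holds because the Taylor coefficients of the integral are nonnegative and $2\int_0^1\arcsin u\,du=\pi-2<1+(1/12)+0.06$. Using $aX^2=4\pi(a/\nu)^2$, $X^2<4\pi/\nu$, and $(\nu/a)^2>1+(3/\nu)$, we obtain
\[
\frac\nu\pi S_+(\nu)\leq a+\frac{1.05+(9.5/\nu)}{1+(3/\nu)}<a+\frac32=\nu.
\]
This is the upper bound.

Finally, both $\arcsin x$ and the arctangent in \eqref{diag} equal $x+(x^3/6)+O(x^5)$. Hence, uniformly for $\nu\in[a+(1/2),a+(3/2)]$,
\[
\frac\nu\pi S_\pm(\nu)=a+\frac{a(2m^2-1)}{6\nu^2}+O\big(m^6/\nu^4\big)=a+\frac\pi3+O(m^{-2}).
\]
It follows that $\nu_m=a+(\pi/3)+O(m^{-2})$.
\end{proof}

\begin{theorem}\label{t:gamma}
As $m\to\infty$, uniformly for $2\leq n\leq m^{3/2}$,
\[
\gamma_{m,n}=\bigg(\frac{2m^2}\pi\bigg)^{2m}\Big(1+O\big(n^2/m^3\big)\Big).
\]
\end{theorem}

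\begin{proof}
For $\Im z>0$ put
\[
G(z)=\frac1{2m^2}\sum_{k=1}^m\ln\frac{z+b_k}{z-b_k},\quad\text{so that}\quad\Phi(z)=-2m^2\Im G(z).
\]
By \eqref{sums}, uniformly for $|z|\geq m^2/2$,
\[
G(z)=\frac1z\Big[1+\frac{2m^2-1}{3z^2}+O(m^{-4})\Big],\qquad
\ln R(z)=2m\ln|z|-\frac{m(4m^2-1)}3\Re\big(z^{-2}\big)+O(m^{-3}).
\]
In the sum $\ln R+2m\ln|G|$ the terms of second order combine to $-(m/3)\Re(z^{-2})$. Therefore
\begin{equation}\label{RG}
\ln R(z)=-2m\ln|G(z)|+O(m^{-3}),\quad|z|\geq m^2/2.
\end{equation}

Let $\nu=(n-2)/2$. The expansion of $G$ shows that $\Phi(\nu+im^2/2)\to4$, uniformly in the stated range of $n$. Hence, for large $m$, the set $J_\nu$ is nonempty and $t_+>m^2/2$. At $z=\nu+it_+$ we have $\Im G=-\pi/(2m^2)$ and
\[
0\leq\Re G=\frac1{4m^2}\sum_{k=1}^m\ln\Big(1+\frac{4\nu b_k}{|z-b_k|^2}\Big)\leq\frac\nu{t_+^2}\leq\frac{4\nu}{m^4}.
\]
Thus $|G|=\big(\pi/(2m^2)\big)\big(1+O(\nu^2/m^4)\big)$, and \eqref{RG} completes the proof.
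\end{proof}

\begin{remark}
For $n=3$, Theorem \ref{t:main} shows that $T_{m,3}(c)$ is essentially self-adjoint if and only if $c$ is at least the threshold of the radial part. This threshold is denoted by $\gamma_{m,3,0}$ in \cite{GH}. It equals $3/4$ for $m=1$ and $\gamma_{m,3}$ for $m\geq2$. Theorems \ref{t:main} and \ref{t:gamma} therefore prove both parts of \cite[Conjecture~4.5]{GH}.
\hfill$\diamond$
\end{remark}

\appendix
\section{Some Explicit Computations}\label{sA}

With $\rho=\nu^2+t^2$ one has $p_\nu(it)=\prod_k(\rho-b_k^2+2ib_kt)$. Multiplying out gives
\begin{equation}\label{A:Im}
\Im p_\nu(it)=\begin{cases}
8t(\rho-3),&m=2,\\
6t\big(3\rho^2-74\rho+115+20\nu^2\big),&m=3,\\
32t\big(\rho^3-97\rho^2+1051\rho-1155+4\nu^2(11\rho-105)\big),&m=4.
\end{cases}
\end{equation}
In particular,
\begin{equation}\label{A:pos}
\Im p_\nu(it)=\begin{cases}
6t\big(3t^4+22t^2+19\big),&(m,\nu)=(3,4),\\
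(t/2)\big(64t^6+1904t^4+4396t^2+404181\big),&(m,\nu)=(4,13/2).
\end{cases}
\end{equation}

If $n<n_m$, then $0<\Phi(\nu+it)<\pi$ for $t>t_+$. Hence $t_+$ is the largest zero of $\Im p_\nu(it)$, and $\gamma_{m,n}=-p_\nu(it_+)$. For $m=4$ and $2\leq n\leq14$, the threshold is thus obtained from the largest root of the cubic in \eqref{A:Im}. For $m=2,3$ one recovers the constants of \cite{GH} in the form
\begin{align*}
\gamma_{2,n}&=48-12\nu^2,&&0\leq\nu\leq3/2,\\
\gamma_{3,n}&=\tfrac{64}5(\rho-3)(\rho-5)(\rho-15),\quad\rho=\tfrac13\big(37+\sqrt{1024-60\nu^2}\,\big)\geq18,&&0\leq\nu\leq7/2.
\end{align*}
Both expressions are strictly decreasing in $\nu$, with smallest values $21$ and $7488$, respectively.

For $m\leq3$ the left endpoint $e(\nu)$ of $E_\nu$ is given by these formulas if $\nu\leq b-(3/2)$, and by $\alpha(\nu)$ if $\nu\geq b-1$. The pair $\alpha(b-1)$, $\alpha(b-(1/2))$ equals $1$, $3/4$ for $m=1$; $15$, $231/16$ for $m=2$; and $945$, $65835/64$ for $m=3$. On $[b,\infty)$ the function $\alpha$ is nonpositive and strictly decreasing. Therefore
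\begin{equation}\label{A:mon}
e(\nu+1)<e(\nu),\quad 2\nu\in\bbN_0,\ m\leq3.
\end{equation}

It remains to determine the sign of $s_m(1/2)$ for $m=37,38$. In terms of the digamma function $\psi$, \eqref{sm} reads
\[
2s_m(1/2)=2\psi\big(m-\tfrac14\big)-\psi\big(2m-\tfrac14\big)-\psi\big(-\tfrac14\big).
\]
Here $\psi(-1/4)=4-\gamma_E+(\pi/2)-3\ln2=2.91413\ldots$, with $\gamma_E$ Euler's constant. For $x>0$,
\[
0<\psi\big(x+\tfrac12\big)-\ln x=\int_0^\infty\Big[\frac1u-\frac1{2\sinh(u/2)}\Big]e^{-xu}\,du<\frac1{24x^2},
\]
because the bracket lies between $0$ and $u/24$. So for $m\geq37$, the number $2s_m(1/2)+\psi(-1/4)$ differs by less than $10^{-4}$ from $\ln\big[(m-\frac34)^2/(2m-\frac34)\big]$. This logarithm equals $2.8870\ldots$ for $m=37$ and $2.91448\ldots$ for $m=38$. Hence
\begin{equation}\label{A:37}
s_{37}(1/2)<0<s_{38}(1/2).
\end{equation}

\end{document}
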